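\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\cn}{c_\mathrm{n}}
\DeclareMathOperator{\dv}{div}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Contact angle selection via barriers and oblique coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Monteiro and Scheel: in a weakly unbalanced Allen--Cahn equation, a moving quenching line selects the angle of the interface in its wake. The proof covers all quenching speeds $0<c_x<2$ and includes the construction of the symmetric solution from which one perturbs. In oblique coordinates, the angle enters the equation through one constant coefficient, and a single planar front serves as the Ansatz. We invert the linearization directly, using an explicit barrier and the factorization of the linearization at the kink. Neither Fredholm theory nor spectral theory is needed.
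\end{abstract}

\section{Introduction}

We consider the directionally quenched Allen--Cahn equation
\begin{equation}\label{e:ac}
u_t=\Delta u+f(x-c_xt,u;\alpha),\qquad f(x,u;\alpha)=\mu(x)u-u^3+\alpha g(x,u),\qquad (x,y)\in\R^2,
\end{equation}
where $(\mu,g)=(1,g_\mathrm{l}(u))$ for $x<0$ and $(\mu,g)=(-1,g_\mathrm{r}(u))$ for $x>0$, with smooth functions $g_\mathrm{l},g_\mathrm{r}$. We write $f_\mathrm{l},f_\mathrm{r}$ for the two branches of $f$. For small $\alpha$, the kinetics $f_\mathrm{l}$ behind the quenching line have stable zeros $z_\pm(\alpha)$ near $\pm1$, and the kinetics $f_\mathrm{r}$ ahead of it have a stable zero $z_0(\alpha)$ near $0$. Waves that travel with velocity $(c_x,c_y)$ solve
\begin{equation}\label{e:tw}
\Delta u+c_xu_x+c_yu_y+f(x,u;\alpha)=0 .
\end{equation}
Our solutions lie in $W^{2,4}_\mathrm{loc}$. They are therefore $C^1$, and smooth away from $x=0$. The following notion from \cite{MS} records the direction of the interface between $z_+$ and $z_-$.

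\begin{Definition}[Contact angle]\label{d:angle}
A solution $u$ of \eqref{e:tw} has contact angle $\varphi_*$ if $u(x,y)\to z_0(\alpha)$ as $x\to+\infty$ and if, as $x\to-\infty$,
\[
u(x,x\cot\varphi)\to z_-(\alpha)\ \text{ for }0<\varphi<\varphi_*,\qquad
u(x,x\cot\varphi)\to z_+(\alpha)\ \text{ for }\varphi_*<\varphi<\pi .
\]
\end{Definition}

Our purpose is to give a simpler proof of the following result.

\begin{Theorem}[Selection of the contact angle]\label{t:main}
Let $0<c_x<2$. There are $\alpha_0>0$ and smooth functions $c_y(\alpha)$, $\varphi(\alpha)$ on $|\alpha|<\alpha_0$, with $c_y(0)=0$ and $\varphi(0)=\pi/2$, such that \eqref{e:tw} with $c_y=c_y(\alpha)$ has a solution $u(\cdot\,;\alpha)$ with contact angle $\varphi(\alpha)$. For every ball $B\subset\R^2$, the map $\alpha\mapsto u(\cdot\,;\alpha)\in C^1(\overline B)$ is smooth.
\end{Theorem}

For small $c_x>0$, this is the main theorem of Monteiro and Scheel \cite{MS}. They perturb from a solution $\Theta$ at $\alpha=0$, odd in $y$, which they had constructed in \cite{MS0}. Monteiro \cite[Cor.~1.8]{M} obtained the range $0<c_x<2$ by constructing $\Theta$ at these speeds and then invoking the analysis of \cite{MS}. We are not aware of another proof. For background on directional quenching, see \cite{GS}.

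Two obstacles have to be dealt with: turning an interface is not a uniformly small perturbation, and the kernel element $\Theta_y$ of the linearization does not decay along the interface. In \cite{MS}, four farfield solutions are glued with a partition of unity, and the wake is sheared. The linearization is then shown to be Fredholm of index $-1$ in weighted spaces, by inverting four limiting operators, patching the estimates, continuing kernels in the weights, and determining kernel and cokernel.

We retain the idea of straightening the interface and solving for its angle with the Implicit Function Theorem. We use, however, a \emph{linear} change of coordinates, and we require corrections to decay \emph{only as $x\to-\infty$}. Nothing then has to be glued, and the profiles at $y=\pm\infty$ play no role. We solve the linearized equation in two steps. An explicit barrier and a quadratic minimization give a bounded solution. The maximum principle, applied after a first-order operator that annihilates the derivative of the kink, shows that this solution decays in the wake once a multiple of $\Theta_y$ is subtracted. We rely only on textbook elliptic theory, and use no result from \cite{MS,MS0,M}.

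The individual tools have a history. The solvability integral against $\rme^{c_xx}\Theta_y$ and the quotient by $\Theta_y$ appear in \cite{MS}, the latter following \cite{BCN}. Odd solutions are constructed by comparison arguments in \cite{DFP,MS0,M}. Our barrier is in the spirit of the supersolutions of \cite{FM}, and it is used like a Lyapunov function for the Poisson equation of a Markov process \cite{GM}. Exchanging the factors of a Schr\"odinger operator is the classical Darboux transformation; see \cite{D}, and \cite[Lem.~2.1]{CY} for a recent use with the same kink.

\paragraph{Outline.} Section \ref{s:2} collects preliminaries and states two results at $\alpha=0$. We deduce Theorem \ref{t:main} from them in Section \ref{s:3} and prove them in Section \ref{s:4}. Section \ref{s:5}, which is not needed for the theorem, gives $\varphi'(0)$ and recovers the refined asymptotics of \cite{MS}.

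\section{Planar fronts, weighted spaces, and a reduction to the balanced case}\label{s:2}

We fix $c=c_x\in(0,2)$ and set $D=\Delta+c\partial_x$.

\subsection{Elliptic estimates and function spaces}

Let $P=\Delta+2s\partial_{xy}+\beta\cdot\nabla+a$, with a constant $|s|\leq\frac12$ and bounded measurable $\beta,a$. We use the following facts \cite[Thms.~8.20, 9.1, 9.11, 9.15]{GT}, in which constants do not depend on the center of the balls.
\begin{itemize}
\item[(E1)] If $v\in H^1_\mathrm{loc}$ and $Pv\in L^4_\mathrm{loc}$, then $v\in W^{2,4}_\mathrm{loc}\subset C^1$ and $\|v\|_{W^{2,4}(B_1)}\leq C(\|Pv\|_{L^4(B_2)}+\|v\|_{L^\infty(B_2)})$.
\item[(E2)] If $Pv=0$ and $v\geq0$ in $\R^2$, then $\sup_{B_2}v\leq C\inf_{B_2}v$.
\item[(E3)] If $a\leq0$, the weak maximum principle holds on bounded open sets, and the Dirichlet problem with right-hand side in $L^4$ and zero boundary values is solvable in $W^{2,4}$ on smooth bounded domains.
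\end{itemize}

\begin{Lemma}[Comparison]\label{l:mp}
Let $\Omega\subset\R^2$ be open. Suppose that $0<\omega\in W^{2,4}_\mathrm{loc}(\Omega)$ satisfies $P\omega\leq-\delta<0$, and that $\omega,1/\omega,\nabla\omega,P\omega$ are bounded. Let $v\in W^{2,4}_\mathrm{loc}(\Omega)\cap C(\overline\Omega)$.
\begin{itemize}
\item[(i)] If $v$ is bounded above, $Pv\geq0$ in $\Omega$, and $v\leq0$ on $\partial\Omega$, then $v\leq0$.
\item[(ii)] If $\Omega$ is a half plane, $v$ is bounded, and $Pv=0$, then $v$ decays exponentially in $d=\mathrm{dist}(\cdot,\partial\Omega)$.
\end{itemize}
\end{Lemma}

\begin{proof}
For small $\gamma>0$, the function $\bar\omega=\omega\cosh(\gamma x)\cosh(\gamma y)$ satisfies $P\bar\omega\leq0$. For (i), apply (E3) to $(v-\varepsilon\bar\omega)/\omega$ on $\Omega\cap B_R$, and let $R\to\infty$, then $\varepsilon\to0$. For (ii), apply (i) to $\pm v-C\omega\rme^{-\gamma d}$.
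\end{proof}

Unless we specify $\omega$, we use this lemma with $\omega=1$.

For $0\leq\eta<\frac1{10}$, let $\rho=(1+\rme^{-\eta x})^{-1}$, which is comparable to $\min\{1,\rme^{\eta x}\}$. Define Banach spaces $X_\eta,Y_\eta$ through the norms
\[
\|w\|_{X_\eta}=\sup_{p\in\R^2}\rho(p)^{-1}\|w\|_{W^{2,4}(B_1(p))},\qquad
\|h\|_{Y_\eta}=\sup_{p\in\R^2}\rho(p)^{-1}\|h\|_{L^4(B_1(p))}.
\]
The spaces $X_0,Y_0$ are unweighted. Functions $w\in X_\eta$ satisfy $|w|+|\nabla w|\leq C\rho$. Conversely, $|w|\leq C\rho$ and $Pw\in Y_\eta$ imply $w\in X_\eta$, by (E1). The fundamental solution of $4-D$,
\[
G=\tfrac1{2\pi}\rme^{-cx/2}K_0\big(r\sqrt{4+c^2/4}\big),\qquad r=|(x,y)|,
\]
is positive, has a logarithmic singularity, and is $O(\rme^{-r})$ at infinity. Thus $|G*h|\leq C\rho\|h\|_{Y_\eta}$. Since Lemma \ref{l:mp} gives injectivity, $4-D:X_\eta\to Y_\eta$ is an isomorphism, with inverse $h\mapsto G*h$.

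\subsection{The planar front in the wake}

The kink $\tau(y)=\tanh(y/\sqrt2)$ satisfies $\sqrt2\,\tau'=1-\tau^2$ and $\tau''+\tau-\tau^3=0$. With $A=\partial_y+\sqrt2\,\tau$ and $A^*=-\partial_y+\sqrt2\,\tau$, we have
\begin{equation}\label{e:fac}
Av=\tau'\,\partial_y(v/\tau'),\qquad -A^*A=\partial_y^2+1-3\tau^2,\qquad -AA^*=\partial_y^2-1-\tau^2 .
\end{equation}
The next lemma is classical. We write $C^k_\mathrm{b}$ for functions with bounded continuous derivatives up to order $k$.

\begin{Lemma}[Planar fronts]\label{l:front}
There is a smooth map $\alpha\mapsto(Z_\alpha,\cn(\alpha))\in C^2_\mathrm{b}(\R)\times\R$, defined near $0$ and equal to $(\tau,0)$ at $0$, such that $Z_\alpha''+\cn Z_\alpha'+f_\mathrm{l}(Z_\alpha;\alpha)=0$ and $Z_\alpha(\pm\infty)=z_\pm(\alpha)$.
\end{Lemma}

\begin{proof}
We normalize by $Z_\alpha(0)=0$. The linearized problem $-A^*Av+k\tau'=h\in C^0_\mathrm{b}$, $v(0)=0$, reads $(\tau'Av)'=(h-k\tau')\tau'$. Since $\tau'$ is comparable to $\rme^{-\sqrt2|y|}$, it has exactly one solution $(v,k)\in C^2_\mathrm{b}\times\R$, namely
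\[
k=\frac{\int h\tau'}{\int(\tau')^2},\qquad Av=\frac1{\tau'}\int_{-\infty}^y(h-k\tau')\tau',\qquad v=\tau'\int_0^y\frac{Av}{\tau'} .
\]
The Implicit Function Theorem gives the branch. For $\pm y$ large, $Z_\alpha-z_\pm$ solves a homogeneous linear equation with $a\leq-1$, so that the limits follow from Lemma \ref{l:mp}(ii).
\end{proof}

\subsection{Two results at \texorpdfstring{$\alpha=0$}{alpha=0}}

\begin{Proposition}[The balanced front]\label{p:theta}
For $\alpha=c_y=0$, equation \eqref{e:tw} has a solution $\Theta\in X_0$ that is odd in $y$, is nonincreasing in $x$ on $y>0$, and satisfies, for some $\lambda>c$,
\begin{equation}\label{e:theta}
\Theta_y>0,\qquad |\Theta|\leq\min\{1,\rme^{-\lambda x}\},\qquad |\Theta-\tau|\leq C\rme^{x/10}.
\end{equation}
\end{Proposition}

By (E1), it follows that $\Theta-\tau\in X_\eta$, and hence $\Theta_{xy}\in Y_\eta$. We denote the linearizations at $\Theta$ and at $\tau$ by
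\[
L=D+\mu-3\Theta^2,\qquad L_0=D+1-3\tau^2 .
\]

\begin{Proposition}[Invertibility]\label{p:lin}
For sufficiently small $\eta>0$, the map $(w,s)\mapsto Lw+2s\Theta_{xy}$ is an isomorphism from $X_\eta\times\R$ onto $Y_\eta$.
\end{Proposition}

\section{Angle selection in oblique coordinates}\label{s:3}

We prove Theorem \ref{t:main}, assuming Propositions \ref{p:theta} and \ref{p:lin}.

\paragraph{Oblique coordinates.} For small $\psi$, set
\begin{equation}\label{e:obl}
u(x,y)=U(x,\xi),\qquad \xi=x\sin\psi+y\cos\psi,\qquad s=\sin\psi,\qquad c_y=\frac{\cn(\alpha)-c\sin\psi}{\cos\psi}.
\end{equation}
Writing $y$ again for the second argument of $U$, we find that \eqref{e:tw} is equivalent to
\begin{equation}\label{e:U}
D_{s,\alpha}U+f(x,U;\alpha)=0,\qquad D_{s,\alpha}=D+2s\partial_{xy}+\cn(\alpha)\partial_y .
\end{equation}
The front $Z_\alpha(y)$ solves this equation in $x<0$ for every $s$.

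\paragraph{Solving for the angle.} Substituting $U=Z_\alpha+w$ gives
\[
F(w,s,\alpha):=D_{s,\alpha}w+w\int_0^1\partial_uf(x,Z_\alpha+tw;\alpha)\,\rmd t+\big[f(x,Z_\alpha;\alpha)-f_\mathrm{l}(Z_\alpha;\alpha)\big]=0 .
\]
The integral and the bracket are smooth functions of $(w,\alpha)\in X_\eta\times\R$ with values in $L^\infty$. The bracket is supported in $x\geq0$, where $\rho\geq\frac12$. Hence $F:X_\eta\times\R^2\to Y_\eta$ is smooth for small $\alpha$. It vanishes at $(\Theta-\tau,0,0)$, where its derivative in $(w,s)$ is the isomorphism of Proposition \ref{p:lin}. The Implicit Function Theorem yields a smooth branch $(w,s)(\alpha)$. We define $u$ and $c_y$ by \eqref{e:obl}, with $\psi=\arcsin s(\alpha)$, and put $\varphi(\alpha)=\frac\pi2+\psi$. Then $c_y$ and $\varphi$ are smooth and take the required values at $\alpha=0$.

\paragraph{Limits.} Along $y=x\cot\vartheta$, $0<\vartheta<\pi$, we have $\xi=-x\sin(\vartheta-\varphi(\alpha))/\sin\vartheta$. Since $u=Z_\alpha(\xi)+O(\rme^{\eta x})$, we obtain the limits at $x=-\infty$ in Definition \ref{d:angle}. For small $\alpha$, we have $|U|\leq2$, and $\partial_uf_\mathrm{r}\leq-\frac12$ on $[-2,2]$. In $x>0$, the difference $U-z_0(\alpha)$ therefore solves a homogeneous linear equation with $a\leq-\frac12$. By Lemma \ref{l:mp}(ii), it decays exponentially as $x\to+\infty$, uniformly in $y$.

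\paragraph{Smoothness in the original coordinates.} Since $\xi$ depends on $\alpha$, we need to show that $\alpha\mapsto\partial_y^kU\in X_0$ is smooth for every $k$. We know this for $k=0$. For small $\alpha$, the operator $4-D_{s(\alpha),\alpha}:X_0\to Y_0$ has an inverse $R_\alpha$, which is smooth in $\alpha$. It commutes with translations, so that $\partial_yR_\alpha h=R_\alpha h_y$ whenever $h,h_y\in Y_0$. By \eqref{e:U},
\[
U=R_\alpha h,\qquad h=4U+f(x,U;\alpha).
\]
If the claim holds up to order $k$, then $U,\dots,\partial_y^{k+1}U$ are smooth in $\alpha$ with values in $L^\infty$. The same is then true of $h,\dots,\partial_y^{k+1}h$, and $\partial_y^{k+1}U=R_\alpha\partial_y^{k+1}h$ is smooth with values in $X_0$. This proves the claim on an interval that does not depend on $k$. By the chain rule, $\alpha\mapsto u\in W^{2,4}(B)\subset C^1(\overline B)$ is smooth for every ball $B$. This proves Theorem \ref{t:main}.\qed

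\section{Constructing the balanced front and inverting its linearization}\label{s:4}

Throughout this section, $\alpha=c_y=0$. We prove Proposition \ref{p:theta} in Section \ref{s:41}. For the equation $Lv=h$, we then identify a solvability condition in Section \ref{s:42}, find bounded solutions in Section \ref{s:43}, and determine their behavior in the wake in Section \ref{s:44}.

\subsection{Existence, monotonicity, and decay}\label{s:41}

\begin{proof}[Proof of Proposition \ref{p:theta}]
\emph{Existence.} The function $N(x,u)=(4+\mu(x))u-u^3$ is odd and nondecreasing in $u\in[-1,1]$, and nonincreasing in $x$ for $u\geq0$. Define $u_0=\tau$ and $u_{n+1}=G*N(x,u_n)$. Convolution with $G$ commutes with translations and preserves both nonnegativity and oddness in $y$. On odd functions it also preserves nonnegativity in $y>0$, by Lemma \ref{l:mp}. Moreover, $(4-D)\tau=5\tau-\tau^3\geq N(x,\tau)$ in $y>0$. By induction, each $u_n$ is odd and nondecreasing in $y$, and in $y>0$ it is nonincreasing in $x$, with $0\leq u_{n+1}\leq u_n\leq\tau$. The limit $\Theta=G*N(x,\Theta)\in X_0$ is a solution with the same symmetry and monotonicity.

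Since $c<2$, we can choose $\kappa>0$ with $c^2/4+2\kappa^2<1$. On the square $(-\pi/\kappa,0)\times(0,\pi/\kappa)$, let $\underline u=\varepsilon\rme^{-cx/2}\sin(-\kappa x)\sin(\kappa y)$. For small $\varepsilon>0$, we have $\underline u\leq\tau$ and
\[
(4-D)\underline u=(4+c^2/4+2\kappa^2)\underline u\leq N(x,\underline u).
\]
By (E3) and induction, $u_n\geq\underline u$ for all $n$, so that $\Theta\not\equiv0$. Thus $\Theta_y$ is a nontrivial nonnegative solution of $L\Theta_y=0$, and (E1), (E2) give
\begin{equation}\label{e:harnack}
\Theta_y>0,\qquad|\nabla\Theta_y|\leq C\Theta_y .
\end{equation}

\emph{Decay on the right.} Let $\lambda>c$ solve $\lambda^2-c\lambda=1$. In $x>0$, the operator $D-1-\Theta^2$ annihilates $\Theta$ and has the supersolution $\rme^{-\lambda x}$. Hence $|\Theta|\leq\rme^{-\lambda x}$, by Lemma \ref{l:mp}.

\emph{Decay on the left.} The monotone limit $\Theta(-\infty,\cdot)$ is a bounded, odd, nondecreasing, nonzero solution of $v''+v-v^3=0$, and so equals $\tau$. The convergence is locally uniform in $y$. It is then uniform, since $\Theta$ is monotone in $y$ and $|\Theta|\leq1$. Choose $R>0$ such that $d=\tau-\Theta\in[0,\frac1{12}]$ on $\Omega=\{x<-R,\ y>0\}$. There,
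\[
L_0d=d^3-3\tau d^2\geq-\tfrac14d .
\]
Set $\omega=\frac12+\tau-\tau^2$, which takes values in $[\frac12,\frac34]$ on $\Omega$. From $L_0\tau=-2\tau^3$ and $L_0(1-\tau^2)=0$, we get
\[
L_0\omega=-\tfrac12+\tfrac32\tau^2-2\tau^3\leq-\tfrac38\leq-\tfrac12\omega .
\]
As $\frac1{100}+\frac c{10}<\frac14$, it follows that $(L_0+\frac14)(\rme^{x/10}\omega)\leq0$. Lemma \ref{l:mp}, with $P=L_0+\frac14$ and this $\omega$, gives $d\leq\rme^{(x+R)/10}\omega$ on $\Omega$. By oddness, this proves \eqref{e:theta}.
\end{proof}

\subsection{The solvability condition and the kernel}\label{s:42}

By \eqref{e:theta}, $\int\Theta_y\,\rmd y\leq2\min\{1,\rme^{-\lambda x}\}$. Since $0<c<\lambda$, the function $\rme^{cx}\Theta_y$ is integrable on $\R^2$. In view of (E2),
\[
\ell(h)=\int_{\R^2}\rme^{cx}\Theta_y\,h\,\rmd x\,\rmd y
\]
is a bounded functional on $Y_0$. With $m=\rme^{cx}\Theta_y^2$ and $\sigma=v/\Theta_y$, the equation $L\Theta_y=0$ gives
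\begin{equation}\label{e:div}
\rme^{cx}\Theta_y\,Lv=\dv(m\nabla\sigma),\qquad m\nabla\sigma=\rme^{cx}(\Theta_y\nabla v-v\nabla\Theta_y).
\end{equation}

\begin{Lemma}[Solvability condition]\label{l:flux}
We have $\ell(2\Theta_{xy})=-c\,\ell(\Theta_y)\neq0$, and $\ell(Lv)=0$ for all $v\in X_0$. The kernel of $L$ in $X_0$ is spanned by $\Theta_y$.
\end{Lemma}

\begin{proof}
If a vector field $J\in L^1(\R^2)$ has integrable or nonnegative divergence, then $\int\dv J=0$, as one sees by testing with dilates of a cutoff function. By \eqref{e:harnack} and \eqref{e:div}, the fields $(m,0)$ and $m\nabla\sigma$ are integrable, and they yield the first two claims. If $Lv=0$, take $J=(\arctan\sigma)\,m\nabla\sigma$. Its divergence is $m|\nabla\sigma|^2/(1+\sigma^2)$, so that $\sigma$ is constant.
\end{proof}

\subsection{A barrier and bounded solutions}\label{s:43}

The barrier is built from the two identities $L\Theta=-2\Theta^3$ and $L_0\tau'=0$.

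\begin{Lemma}[Barrier]\label{l:bar}
For sufficiently small $\eta>0$, there is a positive $W\in X_0$ with $LW\leq-\rho/4$ outside a ball.
\end{Lemma}

\begin{proof}
Let $\zeta(y)$ be smooth, odd, and nondecreasing, with $\zeta=1$ for $y\geq1$. Put $b=1+M\zeta\Theta\geq1$, where $M=\Theta(0,1)^{-3}$. Then
\[
Lb=\mu-3\Theta^2-2M\zeta\Theta^3+M(2\zeta'\Theta_y+\zeta''\Theta).
\]
By monotonicity, $M|\Theta|^3\geq1$ for $x<0$, $|y|\geq1$. For $x>0$, we have $\mu=-1$. Therefore
\begin{equation}\label{e:b}
Lb\leq-1\qquad\text{for }|y|\geq1 .
\end{equation}
Also, $\Theta$ and $\Theta_y$ tend to $0$ uniformly as $x\to+\infty$, by \eqref{e:theta} and (E1). Thus $Lb\leq-\frac34+C_0\mathbf 1_S$ for some $C_0>0$ and some half strip $S=\{x\leq R,\ |y|\leq1\}$. Since $\rho'=\eta\rho(1-\rho)$ and $\rho''=\eta^2\rho(1-\rho)(1-2\rho)$, we obtain $L(\rho b)\leq\rho(-\frac12+C_0\mathbf 1_S)$ for small $\eta$. Now set
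\[
W=\rho b+K(1-\rho)\tau',\qquad K=\frac{C_0}{c\eta\,\tau'(1)} .
\]
With $V=L-L_0=\mu-1+3(\tau^2-\Theta^2)$, we find
\[
\frac{LW}\rho\leq-\frac12+C_0\mathbf 1_S+K(1-\rho)\tau'\Big[\frac V\rho-c\eta-\eta^2(1-2\rho)\Big].
\]
By \eqref{e:theta} and $\eta<\frac1{10}$, the bracket is bounded, and it tends to $-c\eta-\eta^2$ as $x\to-\infty$, uniformly in $y$. For $x$ sufficiently negative, the last two terms therefore have a nonpositive sum, by the choice of $K$. As $x\to+\infty$ or $|y|\to\infty$, both tend to zero, uniformly in the other variable. The claim follows.
\end{proof}

We fix such an $\eta$ from now on.

\begin{Lemma}[Bounded solutions]\label{l:bdd}
If $|h|\leq C\rho$ and $\ell(h)=0$, then $Lv=h$ has a solution $v\in X_0$.
\end{Lemma}

\begin{proof}
Let $B$ be the ball from Lemma \ref{l:bar}. After division by $\Theta_y$, (E3) applies to $L$. We can thus solve $Lv_n=h$ on large annuli $B_n\setminus\overline B$ with zero boundary values, and $|v_n|\leq4CW$. By (E1), a subsequence converges to a bounded solution outside $\overline B$. Cutting it off near $\overline B$, we obtain $\tilde v\in X_0$ such that $\tilde h=h-L\tilde v$ is supported in a closed ball $B'$. By Lemma \ref{l:flux}, $\ell(\tilde h)=0$.

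Consider the functions $\sigma\in H^1_\mathrm{loc}(\R^2)$ with $\|\sigma\|^2=\int m|\nabla\sigma|^2<\infty$, modulo constants. By the Poincar\'e inequality on balls, they form a Hilbert space, on which $\sigma\mapsto\ell(\tilde h\sigma)$ is well defined and bounded. So $\frac12\|\sigma\|^2+\ell(\tilde h\sigma)$ has a unique minimizer. It solves $\dv(m\nabla\sigma)=\rme^{cx}\Theta_y\tilde h$ and is continuous, by (E1). Truncating $\sigma$ at the levels $\pm\max_{B'}|\sigma|$ does not increase the functional, so that $\sigma$ is bounded by uniqueness. By \eqref{e:div} and (E1), $v=\tilde v+\sigma\Theta_y$ is the desired solution.
\end{proof}

\subsection{Asymptotics in the wake}\label{s:44}

\begin{Lemma}[Convergence to the translation mode]\label{l:wake}
Let $v\in X_0$ solve $L_0v=h$, where $|h|+|h_y|\leq C\rme^{\eta x}$. Then $v=k\tau'+O(\rme^{\eta x})$ for some $k\in\R$, uniformly in $y$.
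\end{Lemma}

\begin{proof}
By \eqref{e:fac}, $L_0=\partial_x^2+c\partial_x-A^*A$. The bounded function $q=Av$ therefore satisfies
\[
(D-1-\tau^2)q=Ah,\qquad v_{xx}+cv_x=h+A^*q .
\]
We have $Ah=O(\rme^{\eta x})$ and $(D-1-\tau^2)\rme^{\eta x}\leq-\frac12\rme^{\eta x}$. Lemma \ref{l:mp} on $\R^2$, applied to the first equation, gives $q=O(\rme^{\eta x})$, and then $\nabla q=O(\rme^{\eta x})$ by (E1). The second equation now yields $(\rme^{cx}v_x)_x=O(\rme^{(c+\eta)x})$. Since $v_x$ is bounded, integration from $-\infty$ gives $v_x=O(\rme^{\eta x})$, and so $v=v_-(y)+O(\rme^{\eta x})$ for some function $v_-$. Letting $x\to-\infty$ in $Av=q$, we find $Av_-=0$ in the sense of distributions, that is, $v_-=k\tau'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:lin}]
The map is bounded, so it suffices to show that it is bijective. If $Lw+2s\Theta_{xy}=0$, then Lemma \ref{l:flux} gives first $s=0$ and then $w=k\Theta_y$. As $x\to-\infty$, we have $w\to0$ and $\Theta_y\to\tau'$. Hence $k=0$.

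Given $h\in Y_\eta$, choose $s$ such that $h_0=h-2s\Theta_{xy}$ satisfies $\ell(h_0)=0$. To gain regularity, set $w_0=-G*h_0\in X_\eta$ and
\[
h_1=h_0-Lw_0=-(4+\mu-3\Theta^2)w_0 .
\]
Then $|h_1|+|\partial_yh_1|\leq C\rho$ and $\ell(h_1)=0$. Lemma \ref{l:bdd} provides $v\in X_0$ with $Lv=h_1$. Since $\Theta-\tau\in X_\eta$, we have $|V|+|V_y|+|\Theta_y-\tau'|\leq C\rho$. Lemma \ref{l:wake} thus applies to $L_0v=h_1-Vv$, and shows that $w_1=v-k\Theta_y$ is $O(\rho)$ for some $k$. As $Lw_1=h_1$, we conclude that $w_1\in X_\eta$ and $L(w_0+w_1)+2s\Theta_{xy}=h$.
\end{proof}

\section{Consequences and discussion}\label{s:5}

\subsection{The angle to first order}

Differentiating \eqref{e:U} at $\alpha=0$ gives $L\partial_\alpha U+2\varphi'(0)\Theta_{xy}+\cn'(0)\Theta_y+g(x,\Theta)=0$, with $\partial_\alpha U\in X_0$. We apply $\ell$ and use Lemma \ref{l:flux} and \eqref{e:obl} to find
\[
c_y'(0)=-\frac{\int_{\R^2}\rme^{c_xx}\,\Theta_y\,g(x,\Theta)}{\int_{\R^2}\rme^{c_xx}\,\Theta_y^2},\qquad
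\varphi'(0)=\frac{\cn'(0)-c_y'(0)}{c_x}.
\]
Here $\cn'(0)=-\int g_\mathrm{l}(\tau)\tau'\big/\int(\tau')^2$, by the proof of Lemma \ref{l:front}. For instance, $g_\mathrm{l}=0$ and $g_\mathrm{r}=1$ give $\varphi'(0)>0$, as found in \cite[\S5.1]{MS}.

\subsection{Recovering the farfield-core decomposition}

The decomposition that serves as the Ansatz in \cite{MS} can be derived afterwards. Let $\chi_j$, $j=\mathrm{l,r,t,b}$, be smooth and bounded with all derivatives, with sum $1$ outside a ball. Assume that they are supported in closed sectors of opening less than $\pi$, centered on the left, right, top, and bottom half axes. Put $u_\mathrm{l}=Z_\alpha(\xi)$ and $u_\mathrm{r}=z_0(\alpha)$.

\begin{Corollary}[Refined asymptotics]
For small $\alpha$, there are solutions $u_\mathrm{t/b}(x;\alpha)$ of \eqref{e:tw}, with limits $z_\pm(\alpha)$ at $x=-\infty$ and $z_0(\alpha)$ at $x=+\infty$, such that $v=u-\sum_j\chi_ju_j$ depends smoothly on $\alpha$ in $H^2(\R^2)$ with weight $\rme^{\gamma_0(|x|+|y|)}$, for some $\gamma_0>0$.
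\end{Corollary}

\begin{proof}
All estimates are uniform for $\alpha$ in a small compact interval. The operator $P=D_{s,\alpha}+\partial_uf(x,U;\alpha)$ annihilates $U_y$. Since $b$, $\nabla b$, and $b_{xy}$ are bounded, \eqref{e:b} gives $Pb\leq-\frac12$ in $|y|>1$. By Lemma \ref{l:mp}(ii) with $\omega=b$, and by (E1), the local $W^{2,4}$-norms of $U_y$ decay exponentially in $|y|$, uniformly in $x$. So $U$ converges exponentially to solutions $u_\mathrm{t/b}(x;\alpha)$ as $y\to\pm\infty$, whose limits in $x$ follow from Section \ref{s:3}. They are smooth in $\alpha$, because taking such a limit is a bounded linear map from a closed subspace of $X_0$ into $X_0$.

On a sector slightly wider than the one containing the support of $\chi_j$, the functions $u$ and $u_j$ both solve \eqref{e:tw}, and their difference decays exponentially. Using (E1) for the first bound and the last step of Section \ref{s:3} for the second, we obtain, for some $\gamma>0$,
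\[
\|v\|_{H^2(B_1(p))}\leq C\rme^{-\gamma|p|},\qquad\|\partial_\alpha^kv\|_{H^2(B_1(p))}\leq C_k(1+|p|)^k .
\]
The interpolation inequality $\|\partial_\alpha^kv\|\leq C_k(\|v\|+\|v\|^{1/2}\|\partial_\alpha^{2k}v\|^{1/2})$, for supremum norms in $\alpha$, then gives $\|\partial_\alpha^kv\|_{H^2(B_1(p))}\leq C_k\rme^{-\gamma|p|/3}$ for every $k$. The claim follows with $\gamma_0=\gamma/6$.
\end{proof}

\subsection{Summary and scope}

The selection of the angle comes down to one solvability condition, $\ell(h)=0$, which the angle can always meet because $\ell(2\Theta_{xy})=-c_x\ell(\Theta_y)\neq0$. The two bounds on the speed have different roles. The bound $c_x<2$ provides the subsolution that keeps $\Theta$ from vanishing. The bound $c_x>0$ makes $\rme^{c_xx}\Theta_y$ integrable and gives the angle its effect on the solvability condition. Like the proof in \cite{MS}, ours is local in $\alpha$, and it does not decide how far the branch extends for strongly unbalanced kinetics.

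\end{document}
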